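# The $L_p$ approximation order of shift-invariant spaces and the limits of quasi-projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spaces spanned by the integer shifts of finitely many compactly supported functions, with no nondegeneracy assumption. We construct bivariate spline spaces with two generators whose uniform approximation order is arbitrarily high, although no linear method attains any positive order. In the positive direction, we prove that the $L_2$ characterization of de Boor, DeVore and Ron gives the $L_p$ order of every bivariate space exactly when $4/3\le p\le4$. In this range quasi-projection operators realize the order. For one generator we give a necessary and sufficient condition in every dimension and for every $p$.

## 1. Introduction

Let $\Phi$ be a finite nonempty set of nonzero bounded, compactly supported functions on $\mathbb R^d$. The *local shift-invariant space* $S=S(\Phi)$ consists of all sums
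$$\sum_{\phi\in\Phi}\sum_{j\in\mathbb Z^d}c_\phi(j)\phi(\cdot-j)$$
with arbitrary complex coefficients. Put $S^h=\{s(\cdot/h):s\in S\}$.

The *approximation order* $k_p$ is the supremum of the $k\ge0$ for which there are $n,C$ such that
$$\operatorname{dist}_p(f,S^h)\le Ch^k\|f\|_{W_p^n}$$
for all Schwartz functions $f$ and $0<h\le1$. The *linear order* $k_p^{\rm lin}\le k_p$ is defined in the same way, but for each $h$ the approximant must depend linearly on $f$.

The standard way to obtain such estimates is a quasi-projection operator
$$Qf=\sum_j\langle f,\tilde\varphi(\cdot-j)\rangle\varphi(\cdot-j),\qquad Q_hf=\big(Q[f(h\cdot)]\big)(\cdot/h).$$
Kolomoitsev and Skopina [KS1, KS2] give sufficient conditions, in terms of the Wiener algebra and Fourier multipliers, for $\|f-Q_hf\|_p\le C\omega_k(f,h)_p$. Here $\omega_k$ is the usual modulus of smoothness. Two questions lie behind this theory; see [dB] for background.

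1. Do quasi-projections, or at least linear methods, always realize the approximation order?
2. What determines the order when $p\ne2$?

### Previous results

For $p=2$ both questions were settled by de Boor, DeVore and Ron [BDR]. Write $e(t)=e^{2\pi it}$ and $I=[0,1)^d$. For local spaces their theorem says that $k_2$ is the supremum of the $k$ such that, for almost all $\xi$ near $0$,
$$\operatorname{dist}_{L_2(I)}\Big(e(\xi\cdot x),\ \operatorname{span}_{\phi\in\Phi}\sum_j\phi(x+j)e(-j\cdot\xi)\Big)=O(|\xi|^k).\tag{1}$$
They also showed that the shifts of a single "superfunction" in the space realize the order. Holtz and Ron [HR] extended this theory to $W_2^s$.

For general $p$, the order is known to be independent of $p$ and realized linearly in two cases: when $d=1$ [J1], and when the generators are nondegenerate at frequency zero [SF, R1, J2]. For one generator, nondegeneracy means $\hat\phi(0)\ne0$. Without this assumption there are separate necessary conditions and sufficient conditions [BR, R2, Ky, Jo1, Jo2]. To my knowledge both questions were open for $d\ge2$, $p\ne2$.

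### New results

The *spectrum* of $f$ is the support of $\hat f$. Let $\mathcal B_\lambda$ be the space of Schwartz functions with spectrum in $\{|\xi|\le\lambda\}$.

**Theorem 1 (linear methods can fail completely).** Let $d\ge2$, $k\in\mathbb N$, and
$$\min\Big\{4,\frac{2(d+1)}{d-1}\Big\}<p\le\infty.$$
There are two real, compactly supported splines $\phi_1,\phi_2\in C^k(\mathbb R^d)$ and constants $c,C>0$ such that $S=S(\phi_1,\phi_2)$ has the following properties for every $h>0$.

(a) $\operatorname{dist}_p(f,S^h)\le C\omega_k(f,h)_p$ for all $f\in L_p$.

(b) For every linear map $L:\mathcal B_1\to S^h$ there is $f\in\mathcal B_1$ with $\|f\|_p=1$ and $\|f-Lf\|_p\ge c$.

In particular, $k_p\ge k$ and $k_p^{\rm lin}=0$.

This covers the uniform norm for every $d\ge2$, and every $p>2$ in sufficiently high dimension.

**Theorem 2 (the range of the $L_2$ criterion).** Every local space satisfies $k_p\le k_2$ for $1\le p\le\infty$. Moreover:

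(a) If $d=2$ and $4/3\le p\le4$, then $k_p^{\rm lin}=k_p=k_2$. For each integer $0<k<k_2$ there is a quasi-projection operator, with $\varphi\in S$ and independent of $p$, such that $\|f-Q_hf\|_p\le C\omega_k(f,h)_p$ for all $f\in L_p$.

(b) If $d\ge2$, $|\frac12-\frac1p|>\frac1{2d}$ and $k\in\mathbb N$, there is a single real, compactly supported $C^k$ spline whose space has $k_2\ge k$ and $k_p=0$.

Thus (1) gives the $L_p$ order of all bivariate local spaces **if and only if** $4/3\le p\le4$.

For the last theorem, put
$$E_p(\lambda)=\sup_{0\ne f\in\mathcal B_\lambda}\frac{\operatorname{dist}_p(f,S)}{\|f\|_p},\qquad
E_p^{\rm lin}(\lambda)=\inf_L\sup_{0\ne f\in\mathcal B_\lambda}\frac{\|f-Lf\|_p}{\|f\|_p},$$
where $L:\mathcal B_\lambda\to S$ is linear. Let $\mathcal M_p$ be the space of $L_p$ Fourier multipliers. Fix an even $\chi\in C_c^\infty(\{|\xi|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|\xi|\le1/2$.

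**Theorem 3 (one generator).** Let $S=S(\phi)$, $d\ge1$, $1\le p\le\infty$ and $k>0$. The following are equivalent as $\lambda\to0$:

(i) $E_p(\lambda)=O(\lambda^k)$;

(ii) $E_p^{\rm lin}(\lambda)=O(\lambda^k)$;

(iii) $\big\|\chi(\cdot/\lambda)\,\hat\phi(\cdot+l)/\hat\phi\big\|_{\mathcal M_p}=O_l(\lambda^k)$ for each $l\in\mathbb Z^d\setminus\{0\}$.

Consequently $k_p=k_p^{\rm lin}=k_{p'}$, where $1/p+1/p'=1$.

For $p=\infty$, (iii) is a Wiener algebra condition, as in [KS1], but it is both necessary and sufficient. Theorem 3 and [J1] show that two generators and two variables are the least possible in Theorem 1.

Smoothness is always measured in the same norm as the error. Classes defined by integrability of $\hat f$, as in [BR, R2], pose a different problem. Theorem 2(a) makes no claim at the endpoint $k=k_2$. We also do not decide whether $k_p=k_p^{\rm lin}$ for several generators outside the ranges of Theorems 1 and 2(a).

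## 2. Preliminaries

We use $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$ and write $m(D)$ for the operator with symbol $m$. Put $q=p'$, $\psi=\check\chi$ and $V_\lambda=\chi(D/\lambda)$. Trigonometric polynomials act on arbitrary sequences as finite difference operators. We use the following standard facts freely.

- The norm of $\mathcal M_p=\mathcal M_q$ is invariant under invertible affine changes of variable. For $m$ supported in a fixed compact set, $\|m\|_{\mathcal M_p}\le\|\check m\|_1\lesssim\|m\|_{C^d}$.
- If $f\in L_p$ has spectrum in $\{|\xi|\le1/4\}$, then $\|f\|_p$ is comparable to the $\ell_p$ norms of both $(f(j))_j$ and $(\sup_{j+I}|f|)_j$. This is the Plancherel–Pólya inequality.

### A sequence model

Fix a large integer $r$. Let $W\subset L_2(I)$ be the finite-dimensional space spanned by the functions $\phi(\cdot+j)|_I$ and the polynomials of degree less than $r$. We identify a function whose pieces $s(\cdot+j)|_I$ lie in $W$ with that $W$-valued sequence. Its $L_p$ and $\ell_p$ norms are comparable.

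Then $S$ is the range of $G(D)$, where $G$ is the trigonometric polynomial matrix with columns
$$\sum_j\phi(\cdot+j)|_I\,e(-j\cdot\xi),\qquad\phi\in\Phi.$$
Moreover,
$$s\in S\iff R(D)s=0\ \text{ for every trigonometric polynomial row }R\text{ with }RG=0.\tag{2}$$
Indeed, $G(D)$ is the algebraic transpose of a map between spaces of finitely supported sequences, and the range of a transpose is the annihilator of the kernel.

By (2), $S$ is closed under termwise limits of sequences. It also contains every $\ell_2$ sequence whose Fourier series lies in $\operatorname{ran}G(\xi)$ almost everywhere.

Let $Tf$ be the function that equals, on each cube $j+I$, the Taylor polynomial of $f$ at $j$ of degree $r-1$. By Taylor's formula and Bernstein's inequality,
$$\|f-Tf\|_p\lesssim\lambda^r\|f\|_p\qquad(f\in\mathcal B_\lambda,\ \lambda\le1/4).\tag{3}$$
As a sequence, $Tf=(v(D)f)|_{\mathbb Z^d}$, where $v(\xi)=\sum_{n<r}(2\pi i\,\xi\cdot x)^n/n!\in W$.

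Choose a maximal set of columns of $G$ whose Gram determinant $\Theta$ is not identically zero. Where $\Theta\ne0$, let $\Pi(\xi)$ be the orthogonal projection onto $\operatorname{ran}G(\xi)$. By Cramer's rule, $\Theta\Pi$ is a trigonometric polynomial. Put
$$\mathbf m=(1-\Pi)v.$$
For $f\in\mathcal B_\lambda$ and $\lambda\le1/4$, we have $\Pi(D)Tf\in S$ and
$$\|f-\Pi(D)Tf\|_p\lesssim\lambda^r\|f\|_p+\|\mathbf m(D)f\|_p.\tag{4}$$

### Reduction to low frequencies

**Lemma 4.** (a) $k_p=\sup\{k\ge0:E_p(\lambda)=O(\lambda^k)\}$, and likewise for $k_p^{\rm lin}$.

(b) If $E_p(\lambda)=O(\lambda^\kappa)$ and $\kappa>k\in\mathbb N$, then $\operatorname{dist}_p(f,S^h)\lesssim\omega_k(f,h)_p$ for all $f\in L_p$.

(c) Let $\lambda_0\le1/4$, and let $L:\mathcal B_{\lambda_0}\to S$ be linear and commute with integer shifts. Suppose $\|f-Lf\|_p\lesssim\lambda^\kappa\|f\|_p$ on $\mathcal B_\lambda$ for $\lambda\le\lambda_0$. Then $Q=LV_{\lambda_0/2}$ is a quasi-projection with $\varphi\in S$, and $\|f-Q_hf\|_p\lesssim\omega_k(f,h)_p$ for Schwartz $f$ and integers $0<k<\kappa$.

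*Proof.* (a) One inequality follows by testing on $\mathcal B_1$ and dilating. For the other, approximate $V_{h^{-\varepsilon}}f$ instead of $f$. The error is at most
$$C\big(E_p(h^{1-\varepsilon})+h^{\varepsilon n}\big)\|f\|_{W_p^n}.$$
Take $\varepsilon$ small and then $n$ large. The argument preserves linearity.

(b) First let $g\in L_p$ have spectrum in $\{|\xi|\le\lambda\}$. For large $R$, the function $g\,\psi(\cdot/R)/\psi(0)$ lies in $\mathcal B_{2\lambda}$. Its near-best approximants have a termwise convergent subsequence as $R\to\infty$. Hence $\operatorname{dist}_p(g,S)\lesssim\lambda^\kappa\|g\|_p$.

By dilation we may take $h=1$. For $\lambda\le1$, the classical Jackson inequality gives
$$\|f-V_\lambda f\|_p\lesssim\omega_k(f,1/\lambda)_p\lesssim\lambda^{-k}\omega_k(f,1)_p.$$
Fix $\lambda_0\le1/4$, put $\lambda_i=2^{-i}\lambda_0$, and write
$$f=(f-V_{\lambda_1}f)+\sum_{1\le i<n}(V_{\lambda_i}-V_{\lambda_{i+1}})f+V_{\lambda_n}f.$$
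Approximate every term except the first. The error is at most
$$C\Big(1+\sum_i\lambda_i^{\kappa-k}\Big)\omega_k(f,1)_p+C\lambda_n^\kappa\|f\|_p.$$
Let $n\to\infty$.

(c) The same decomposition gives the estimate. If $\hat\eta=\chi(\cdot/\lambda_0)$, the sampling theorem gives
$$V_{\lambda_0/2}f=\sum_j(V_{\lambda_0/2}f)(j)\,\eta(\cdot-j).$$
Apply the bounded map $L$. This exhibits $Q$ as a quasi-projection with $\varphi=L\eta$ and $\hat{\tilde\varphi}=\chi(2\cdot/\lambda_0)$. ∎

**Lemma 5.** For almost all $|\xi|<1/8$, we have $|\mathbf m(\xi)|\lesssim E_p(2|\xi|)+|\xi|^r$. Consequently $k_p\le k_2$.

*Proof.* Fix $\xi\ne0$ with $\Theta(\xi)\ne0$, and put $R=\Theta(\cdot)(1-\Pi(\cdot))/\Theta(\xi)$. Then $RG=0$ and $\|R(\xi)\|\le1$.

For small $\varepsilon$, put $\chi_\varepsilon=\chi((\cdot-\xi)/\varepsilon)$. Choose a Schwartz function $f$ with $\|f\|_p=1$ and spectrum in $\{\chi_\varepsilon=1\}$. For every $s\in S\cap L_p$,
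$$(\chi_\varepsilon R)(D)(Tf-s)=\big((Rv)(D)f\big)\big|_{\mathbb Z^d},$$
where $\chi_\varepsilon$ is extended periodically.

For smooth $F$, the symbol $\chi_\varepsilon(F-F(\xi))$ has multiplier norm $O(\varepsilon)$, by scaling. So the left side has norm at most $(C+O_\xi(\varepsilon))\|Tf-s\|_p$, and the right side has norm at least $c|\mathbf m(\xi)|-O_\xi(\varepsilon)$. Minimize over $s$, use (3), and let $\varepsilon\to0$.

The last assertion follows from (4) with $p=2$ and Plancherel's theorem, since $r$ is arbitrary. ∎

## 3. The positive theorem in the plane

### A uniform multiplier theorem

Here *definable* means globally subanalytic. This class contains the semialgebraic functions and the restrictions of analytic functions to compact boxes. It is closed under composition, differentiation and first-order definitions.

We use the following consequence of smooth cell decomposition with parameters [DM]. For a definable family of subsets of $[-1,1]^2$, each member is, up to a null set, a disjoint union of a uniformly bounded number of cells
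$$\{\xi_1\in J,\ g_-(\xi_1)<\xi_2<g_+(\xi_1)\}.\tag{5}$$
Here $J$ is an interval, and $g_\pm:J\to[-1,1]$ are $C^3$ with monotone second derivatives. Monotonicity is obtained by subdividing according to the signs of the third derivatives.

**Proposition 6.** Let $(m_t)$ be a definable family of $C^3$ functions on $\mathbb R^2$, supported in a fixed square, with $|m_t|\le1$. For $4/3\le p\le4$ and $\varepsilon>0$,
$$\|m_t\|_{\mathcal M_p}\le C_\varepsilon(1+\|m_t\|_{C^3})^\varepsilon,$$
with $C_\varepsilon$ independent of $t$.

*Proof.* We may assume that $p=4$, that the functions are real, and that the square is $[-1,1]^2$. Steps 1 and 2 follow Córdoba's method for polygons [C].

**Step 1: half-planes.** For any $n$ half-planes $H_\nu$,
$$\Big\|\Big(\sum_\nu|1_{H_\nu}(D)f_\nu|^2\Big)^{1/2}\Big\|_4\lesssim_\varepsilon n^\varepsilon\Big\|\Big(\sum_\nu|f_\nu|^2\Big)^{1/2}\Big\|_4.\tag{6}$$
To see this, let $M$ be the maximum of the one-dimensional Hardy–Littlewood operators in the $n$ normal directions. The weighted inequality for the Hilbert transform [CF], applied along lines, gives
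$$\int|1_{H_\nu}(D)f|^2w\le C_\sigma\int|f|^2(Mw^\sigma)^{1/\sigma}\qquad(w\ge0,\ \sigma>1).$$
By Katz's theorem [Ka], $M$ has norm $O(\log 2n)$ on $L_2(\mathbb R^2)$. Its norm on $L_{3/2}$ is trivially $O(n)$. By interpolation its norm on $L_{2/\sigma}$ is $O_\varepsilon(n^\varepsilon)$ for $\sigma$ close to $1$. Summing in $\nu$ and taking the supremum over $\|w\|_2=1$ proves (6).

**Step 2: a curved graph.** For $g:J\to[-1,1]$, put
$$U(g)=\{\xi_1\in J,\ -1<\xi_2<g(\xi_1)\}.$$
Suppose $\kappa\le|g''|\le2\kappa$. The lower bound and a second difference give $\kappa|J|^2\le16$. Let $g_i$ be the piecewise linear interpolant of $g$ on $2^i$ equal subintervals. Then $U(g)$ and $U(g_i)$ differ by area $O(4^{-i})$. We claim that
$$\|1_{U(g_i)}\|_{\mathcal M_4}\lesssim_\varepsilon2^{i\varepsilon}.\tag{7}$$

The set $U(g_0)$ is an intersection of four half-planes. The region between $g_i$ and $g_{i+1}$ consists of $n=2^i$ triangles $\Delta_\nu$ over equal intervals $J_\nu$. It suffices to bound the multiplier norm of their union by $C_\varepsilon n^\varepsilon$.

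After an affine change of variables, $J=[0,1]$ and $1\le g''\le2$. The triangles then lie within vertical distance $n^{-2}$ of the graph. Suppose two pairs of points from the triangles have the same sum. Write their abscissae as $c\pm u$ and $c\pm u'$, with $u\ge u'\ge0$. The function $F(u)=g(c+u)+g(c-u)$ satisfies $F'(u)\ge2u$, so
$$(u-u')^2\le F(u)-F(u')\le4n^{-2}.$$
Hence the sets $\Delta_\nu+\Delta_{\nu'}$ have bounded overlap.

Put $f_\nu=1_{\Delta_\nu}(D)f$. Plancherel's theorem applied to $(\sum f_\nu)^2$, followed by three applications of (6), gives
$$\Big\|\sum_\nu f_\nu\Big\|_4\lesssim\Big\|\Big(\sum_\nu|f_\nu|^2\Big)^{1/2}\Big\|_4\lesssim_\varepsilon n^\varepsilon\Big\|\Big(\sum_\nu|1_{J_\nu}(D_1)f|^2\Big)^{1/2}\Big\|_4.$$
The last norm is $O(\|f\|_4)$, by the Littlewood–Paley inequality for disjoint intervals [RdF]. This proves (7).

**Step 3: approximation in measure.** Let $g$ be a boundary function in (5), and let $0<\delta<1/2$. Since $g''$ is monotone, $J$ splits into $O(\log(1/\delta))$ intervals of three kinds.

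- Where $|g''|\le\delta$, replace $g$ by its chord.
- Where $|g''|\ge\delta^{-2}$, the interval has length at most $4\delta$, and we discard it.
- Where $|g''|$ varies by a factor of at most two, use Step 2 with $4^{-i}\approx\delta$.

Each interval contributes area error $O(\delta)$ and multiplier norm $O_\varepsilon(\delta^{-\varepsilon})$.

The sets $\{\pm m_t>u\}$, $u>0$, form a definable family, and
$$m_t=\frac1n\sum_{i=1}^n\big(1_{\{m_t>i/n\}}-1_{\{-m_t>i/n\}}\big)+O(1/n).$$
After renaming $\delta$ and $\varepsilon$, we obtain for each $t$ and $0<\delta\le1$ a function $m'$ with
$$\|m_t-m'\|_1\le\delta,\qquad\|m'\|_{\mathcal M_4}\le C_\varepsilon\delta^{-\varepsilon}.$$

**Step 4: smoothing.** Put $R=1+\|m_t\|_{C^3}$ and $\delta=R^{-2}$. Let $\rho_R=R^2\rho(R\cdot)$, where $\rho\in C_c^\infty$ is a probability density. Write
$$m_t=(m_t-m_t*\rho_R)+(m_t-m')*\rho_R+m'*\rho_R.$$
The first term has bounded support and $C^2$ norm $O(1)$. The second has multiplier norm at most $\delta\|\rho_R\|_{\mathcal M_4}=O(1)$. The third has multiplier norm at most $C_\varepsilon R^{2\varepsilon}$. ∎

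### Proof of Theorem 2(a)

By Lemma 5 we may assume $k_2>0$. Take $0<\kappa<\kappa'<k_2$ and $r\ge\kappa'$. The same lemma gives $|\mathbf m(\xi)|\lesssim|\xi|^{\kappa'}$ near $0$.

The real and imaginary parts of the entries of $\Pi$ are rational functions of $(\tan\pi\xi_1,\tan\pi\xi_2)$, bounded by $1$. Write one of them in lowest terms as $U_1/U_2$. Since $|U_1|\le|U_2|$, every real zero of $U_2$ is a common zero. Coprime polynomials in two variables have finitely many common zeros, so $U_2$ has no zero in a punctured neighbourhood of $0$. By the Łojasiewicz inequality, $|U_2|\gtrsim|\xi|^A$ there, for some $A$.

Thus, after modification on a null set, $\mathbf m$ is smooth on a punctured disc, and each of its derivatives is bounded by a power of $1/|\xi|$.

Take a semialgebraic $C^3$ cutoff $\chi_0$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\lambda$ at most a small $\lambda_0$, put
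$$m_\lambda=\big(\chi_0(\cdot/\lambda)-\chi_0(2\cdot/\lambda)\big)\mathbf m.$$
The components of $m_\lambda/H$, with $H>0$ and $H\ge\sup|m_\lambda|$, form a definable family. Apply Proposition 6 with $H=C\lambda^{\kappa'}$ and small $\varepsilon$. This gives $\|m_\lambda\|_{\mathcal M_p}\lesssim\lambda^\kappa$.

Sum over $\lambda,\lambda/2,\lambda/4,\dots$ and use (4):
$$\|f-\Pi(D)Tf\|_p\lesssim\lambda^\kappa\|f\|_p\qquad(f\in\mathcal B_\lambda).$$
Hence $k_p^{\rm lin}\ge k_2\ge k_p$. Lemma 4(c) and density give the quasi-projection estimate. ∎

## 4. One generator: proof of Theorem 3

Put $\mu_l=\hat\phi(\cdot+l)/\hat\phi$. Since $\hat\phi$ is analytic, its zero set is a closed null set. Clearly (ii) implies (i).

**(i) implies (iii).** Fix $l\ne0$ and write $f_l(x)=e(-l\cdot x)f(x)$. The identity $\phi_l*s=\phi*s_l$ holds for each integer shift $s$ of $\phi$. By local finiteness it holds for every $s\in S$.

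Let $w\in\mathcal B_\lambda$ and $f\in\mathcal B_{2\lambda}$, with $\lambda<1/4$. Then $w*f_l=0$. Therefore, for $s\in S\cap L_p$,
$$w*\phi_l*f=w*\phi_l*(f-s)-w*\phi*(f-s)_l.$$
Evaluate at $0$, minimize over $s$, and take $f=V_{2\lambda}f_0$ with $f_0$ Schwartz and $\|f_0\|_p\le1$. Duality gives
$$\|w*\phi_l\|_q\lesssim\lambda^k\big(\|w*\phi_l\|_q+\|w*\phi\|_q\big).$$
For small $\lambda$ the first term on the right can be absorbed. With $\varepsilon=C\lambda^k$, we obtain
$$\|\mu_l(D)g\|_q\le\varepsilon\|g\|_q\tag{8}$$
on the space $Y$ of those $g\in\mathcal B_\lambda$ whose spectrum avoids the zeros of $\hat\phi$. Concentrating $\hat g$ near a point shows that $|\mu_l|\le\varepsilon$ almost everywhere on $\{|\xi|<\lambda\}$.

We must extend (8) to all $g\in\mathcal B_\lambda$. Choose $g_n\in Y$ with $\hat g_n\to\hat g$ boundedly almost everywhere. If $q\ge2$, the Hausdorff–Young inequality allows passage to the limit.

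If $q<2$, then $Y$ need not be dense, so we randomize. Put
$$\mathcal N_R(g)=\Big\|\Big(\sum_{j\in\mathbb Z^d}|g(\cdot-Rj)|^2\Big)^{1/2}\Big\|_{L_q([-R/2,R/2]^d)}.$$
For $g\in Y$, apply (8) to $\sum_{|j|_\infty\le n}\gamma_jg(\cdot-Rj)$, with independent standard complex Gaussians $\gamma_j$. Take expectations of $q$th powers, divide by $(2n+1)^d$, and let $n\to\infty$. Both $g$ and $\mu_l(D)g$ are Schwartz, so boundary terms vanish in the limit. We get
$$\mathcal N_R(\mu_l(D)g)\le\varepsilon\,\mathcal N_R(g).$$
Since $\mathcal N_R(g)\le C_R\|g\|_2$, this inequality extends to all $g\in\mathcal B_\lambda$. Finally,
$$\|g\|_{L_q([-R/2,R/2]^d)}\le\mathcal N_R(g)\le\|g\|_q.$$
Letting $R\to\infty$ proves (8) on $\mathcal B_\lambda$, and (iii) follows.

**(iii) implies (ii).** Take $r\ge k$. Choose a finite set $F\subset\mathbb Z^d$ containing $0$ such that
$$\mathcal C(\xi)w=\Big(\int_Iw(x)e(-(l+\xi)\cdot x)\,dx\Big)_{l\in F}$$
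is injective on $W$ at $\xi=0$. Near $0$ it has a smooth left inverse $\mathcal C^+(\xi)$. Direct calculation gives
$$\mathcal C(\xi)G(\xi)=(\hat\phi(\xi+l))_{l\in F},\qquad\mathcal C(\xi)v(\xi)=(\delta_{l0})_{l\in F}+\rho(\xi),$$
where $\rho$ is smooth and $O(|\xi|^r)$. Therefore
$$G/\hat\phi-v=\mathcal C^+\big[(\mu_l-\delta_{l0})_{l\in F}-\rho\big].$$
By (iii), this symbol is bounded near $0$ and acts on $\mathcal B_{\lambda/2}$ with $L_p$ norm $O(\lambda^k)$.

Let $Lf$ be the sequence with Fourier series $(G/\hat\phi)\hat f$. It belongs to $S$ by (2), and $\|Lf-Tf\|_p\lesssim\lambda^k\|f\|_p$. Now (3) gives (ii). The statement about orders follows from Lemma 4(a) and $\mathcal M_p=\mathcal M_{p'}$. ∎

By Lemma 4(c), this map $L$ also yields a quasi-projection operator.

## 5. The counterexamples

We build a spline space from an underdetermined differential equation. The equation has small solutions, but they cannot be chosen linearly. This resembles the Bourgain–Brezis phenomenon for the divergence equation [BB]. Here the cause is curvature, and the gap is a power of the scale.

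### 5.1. Choice of dimension

Let $B_1$ be the cardinal B-spline of order $r$. Let $S'$ be the space on $\mathbb R^{d+1}$ generated by the functions $\phi\otimes B_1$, $\phi\in\Phi$. Then
$$E_p(S',\lambda)\lesssim E_p(S,\lambda)+\lambda^r,\qquad E_p^{\rm lin}(S,\lambda)\le2E_p^{\rm lin}(S',2\lambda).\tag{9}$$
For the first inequality, quasi-interpolate in the last variable as in (10) below, and approximate each coefficient function from $S$.

For the second, choose $\eta\in\mathcal B_\lambda(\mathbb R)$ and a bounded, compactly supported $\eta^*$ with $\|\eta\|_p=1$, $\|\eta^*\|_q\le2$ and $\int\eta\eta^*=1$. A linear method $L$ for $S'$ gives the method $f\mapsto\int L(f\otimes\eta)(\cdot,t)\eta^*(t)\,dt$ for $S$.

By (9), it suffices to prove each of Theorems 1 and 2(b) in the smallest dimension allowed for the given $p$. By Theorem 3 we may take $p>2$. Put
$$\tau=\frac12-\frac1p,\qquad b=d\tau-\frac12.$$
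In these minimal dimensions, $0<b\le1/2$. Indeed, this is immediate if $d=2$. Otherwise $\frac1{d+1}<\tau\le\frac1d$ for Theorem 1, and $\frac1{2d}<\tau\le\frac1{2(d-1)}$ for Theorem 2(b).

### 5.2. The generators

Let $B$ be the tensor product B-spline of order $r$, supported on $[0,r]^d$. With $\mathbf e_1$ the first unit vector, put
$$\sigma_i(x)=B(3rx-(i-1)r\mathbf e_1),\qquad i=1,2.$$
These two splines have essentially disjoint supports in the unit cube, and both vanish on an open subset of it. For sequences $u_0,u_1,u_2$ write
$$[u_0,u_1,u_2]=\sum_j\big(u_0(j)B(\cdot-j)+u_1(j)\sigma_1(\cdot-j)+u_2(j)\sigma_2(\cdot-j)\big).$$
Functions placed in brackets are restricted to $\mathbb Z^d$.

On $I$, the nonvanishing shifts of $B$ are linearly independent polynomials. They remain independent after adjoining $\sigma_1$ and $\sigma_2$. Hence
$$\|[u_0,u_1,u_2]\|_p\approx\|u_0\|_{\ell_p}+\|u_1\|_{\ell_p}+\|u_2\|_{\ell_p}.$$

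Choose a trigonometric polynomial $\gamma$ with $\gamma\hat B=1+O(|\xi|^r)$. The classical quasi-interpolant $f\mapsto[\gamma(D)f,0,0]$ is local and reproduces polynomials of degree less than $r$ [SF]. As in (3),
$$\|f-[\gamma(D)f,0,0]\|_p\lesssim h^r\|f\|_p\qquad(f\in\mathcal B_h,\ h\le1/4).\tag{10}$$

Write $\xi=(\xi',\xi_d)$ and $y=\xi_d^2-|\xi'|^4$. Take a large even integer $N$, and let $n_0$ be the largest even integer not exceeding $b(N-4)$. Define
$$P_1=y^2+|\xi'|^{2N},\qquad P_2=y\,(y-|\xi'|^N),$$
$$n_1=2N+n_0,\qquad n_2=(2d+6)N.$$

Choose a real odd trigonometric polynomial $t$ with $t(u)=u+O(|u|^{n_2})$. Substitute $t(\xi_j)$ for each $\xi_j$ in $P_i$ and in $|\xi'|^{n_i}$, and call the results $A_i$ and $Z_i$. They are real even trigonometric polynomials. Our generators are
$$\phi_i=A_i(D)B+Z_i(D)\sigma_i,\qquad i=1,2.$$
They are real, compactly supported $C^{r-2}$ splines. The space $S=S(\phi_1,\phi_2)$ consists of the functions
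$$[A_1(D)c_1+A_2(D)c_2,\ Z_1(D)c_1,\ Z_2(D)c_2].\tag{11}$$

Put $\delta_\lambda\xi=(\lambda\xi',\lambda^2\xi_d)$ and $\beta=\lambda^{N-4}$. Then $P_i\circ\delta_\lambda=\lambda^8P_{i,\beta}$, where
$$P_{1,\beta}=y^2+\beta^2|\xi'|^{2N},\qquad P_{2,\beta}=y\,(y-\beta|\xi'|^N).$$
As $\lambda\to0$, we have in $C^d$ on compact sets
$$(A_i-P_i)\circ\delta_\lambda=O(\lambda^{n_2}),\qquad\lambda^{-n_i}Z_i\circ\delta_\lambda\to|\xi'|^{n_i}.\tag{12}$$
Constants below may depend on $d,p,N,r$, but not on $h,\lambda,\beta$.

### 5.3. Linear methods fail

**Proposition 7.** $\inf_{h>0}E_p^{\rm lin}(S,h)>0$.

*Proof.* By monotonicity it suffices to consider small $h$. Suppose $L:\mathcal B_h\to S$ is linear and $\|f-Lf\|_p\le\varepsilon\|f\|_p$.

**Step 1: an a priori inequality.** Write
$$Lf=[\gamma(D)f+L_0f,\ L_1f,\ L_2f].$$
By (10), each linear map $L_i$ has $L_p\to\ell_p$ norm at most $\varepsilon'=C(\varepsilon+h^r)$. Omitting $(D)$, we get from (11) the following identity on $\mathbb Z^d$:
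$$Z_1Z_2(\gamma f+L_0f)=A_1Z_2L_1f+A_2Z_1L_2f.$$

Fix an invariant mean on $\mathbb Z^d$. Replace $(L_if)(j)$ by the mean over $n$ of $\big(L_i[f(\cdot-n)]\big)(j+n)$. This preserves the identity. It also preserves the norm bounds, as one sees by testing against finitely supported sequences.

The new maps commute with integer shifts, and hence with $A_i$ and $Z_i$. Since $\gamma(0)=1$, it follows that
$$\|Z_1Z_2f\|_p\lesssim\varepsilon'\big(\|Z_1Z_2f\|_p+\|A_1Z_2f\|_p+\|A_2Z_1f\|_p\big).\tag{13}$$
This extends to the $L_p$ closure of $\mathcal B_h$.

**Step 2: a test function.** Put $\lambda=h/4$. Choose $\rho\in C_c^\infty(\mathbb R^{d-1})$ with integral $1$, supported in a small ball inside $\{1<|z|<2\}$. For $\nu=0,1$ put
$$g_\nu(z)=(|z|^4+\nu\beta|z|^N)^{1/2},\qquad w_\nu(x)=\int\rho(z)\,e\big(x'\cdot z+x_dg_\nu(z)\big)\,dz,$$
and let $w=2w_0-w_1$. On the graph of $g_\nu$ we have $P_{2,\beta}=0$ and $P_{1,\beta}=(1+\nu)\beta^2|z|^{2N}$. Thus
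$$w(0)=1,\qquad P_{2,\beta}(D)w=0,\qquad P_{1,\beta}(D)w=2\beta^2(\tilde w_0-\tilde w_1),$$
where $\tilde w_\nu$ is $w_\nu$ with amplitude $\rho|z|^{2N}$.

For fixed $x_d$, each of these integrals has $L_2(dx')$ norm $O(1)$ by Plancherel's theorem. Its supremum is $O((1+|x_d|)^{-(d-1)/2})$ by stationary phase, uniformly for small $\beta$. So its $L_p(dx')$ norm is $O((1+|x_d|)^{-(d-1)\tau})$, and $(d-1)\tau=b+1/p$.

Since $b>0$, we have $w\in L_p$, and $w$ vanishes at infinity. Its spectrum lies in a fixed compact set, so $\|w\|_p\gtrsim|w(0)|=1$.

For $|x_d|\le1/\beta$, all $z$-derivatives of $1-e(x_d(g_1-g_0))$ are $O(\beta|x_d|)$. Absorbing this factor into the amplitude gives, for all $x_d$,
$$\|(\tilde w_0-\tilde w_1)(\cdot,x_d)\|_p\lesssim\min(1,\beta|x_d|)\,(1+|x_d|)^{-b-1/p}.$$
Take the $L_p$ norm in $x_d$ and use $0<b<1$:
$$\|P_{1,\beta}(D)w\|_p\lesssim\beta^{2+b}\lesssim\beta^{2+b}\|w\|_p.\tag{14}$$

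**Step 3: conclusion.** The function $f=w\circ\delta_\lambda$ has spectrum in $\{|\xi|\le3\lambda\}$. It is the $L_p$ limit of $f\,\psi(\cdot/R)/\psi(0)\in\mathcal B_h$, so (13) applies.

By (12), the symbols $\lambda^{-n_i}Z_i$ and their reciprocals agree near the spectrum of $f$ with uniformly bounded multipliers. Divide (13) by $\lambda^{n_1+n_2}$, and use (12) and $n_2\ge n_1$ to replace $A_i$ by $P_i$:
$$\|w\|_p\lesssim\varepsilon'\Big(\|w\|_p+\sum_{i=1}^2\lambda^{8-n_i}\|P_{i,\beta}(D)w\|_p\Big).$$
The term $i=2$ vanishes. For $i=1$, use (14) and
$$\lambda^{8-n_1}\beta^{2+b}=\lambda^{b(N-4)-n_0}\le1.$$
Hence $\varepsilon'\gtrsim1$, and so $\varepsilon\gtrsim1$ for small $h$. ∎

### 5.4. Proof of Theorem 2(b)

Consider $S(\phi_1)\subset S$. Proposition 7 and Theorem 3 give $k_p=k_{p'}=0$ for this space.

For small $h$, let $f\in\mathcal B_h$ have spectrum disjoint from $\{\xi'=0\}$. Such functions are $L_2$-dense in $\mathcal B_h$. The coefficients $((\gamma/A_1)(D)f)(j)$ produce the element
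$$[\gamma(D)f,\ (\gamma Z_1/A_1)(D)f,\ 0]\in S(\phi_1).$$
Since $|Z_1/A_1|\lesssim|\xi'|^{n_0}$, Plancherel's theorem and (10) give $E_2(h)\lesssim h^r+h^{n_0}$. Take $r$ and $N$ large. ∎

### 5.5. Nonlinear approximation succeeds

Assume now the hypotheses of Theorem 1, in the minimal dimension. Put $q_0=4/3$ if $d=2$, and $q_0=2$ otherwise. Let
$$\vartheta=1/q-1/q_0\in(0,1/2].$$
If $d=2$, then $b=2\vartheta$. Otherwise $\vartheta=\tau>1/(d+1)$. In both cases we can fix $a$ with
$$\frac{d-1}2\,\vartheta<a<b.\tag{15}$$
This number does not depend on $N$.

**Lemma 8.** Let $K_0\subset\mathbb R^d\setminus\{0\}$ be compact. There is a compact set $K$ with the following property. For small $\beta$ and every Schwartz function $g$ with spectrum in $K_0$, there are $c_1,c_2\in L_p$ with spectra in $K$ such that
$$P_{1,\beta}(D)c_1+P_{2,\beta}(D)c_2=g,$$
$$\|c_1\|_p\lesssim\beta^{-2-a}\|g\|_p,\qquad\|c_2\|_p\lesssim\beta^{-2d-5}\|g\|_p.$$

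*Proof.* Choose $\zeta_0\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ near $K_0$, and put $K=\operatorname{supp}\zeta_0$. Choose a cutoff $\zeta$ equal to $1$ near $K$ and supported away from $0$. Put $H=\max_{\operatorname{supp}\zeta}|\xi'|^N$, and choose a cutoff $\theta$ on $\mathbb R$ equal to $1$ on $[-4H,4H]$. We take $\zeta$ and $\theta$ compactly supported, semialgebraic and of class $C^{2d+3}$. Set
$$m_\beta=\zeta\,\theta(y/\beta)\,\frac{\beta^2}{P_{1,\beta}},\qquad\Gamma=\operatorname{supp}m_\beta.$$

For small $\beta$ we have $|\xi'|\gtrsim1$ on $\Gamma$, and $\Gamma$ lies within $O(\beta)$ of the paraboloids $\xi_d=\pm|\xi'|^2$. The functions $\beta^{|\alpha|}\partial^\alpha m_\beta$, $|\alpha|\le2d+3$, are uniformly bounded. By Proposition 6 if $d=2$, and by Plancherel's theorem otherwise,
$$\|\beta^{|\alpha|}\partial^\alpha m_\beta\|_{\mathcal M_{q_0}}\lesssim_\varepsilon\beta^{-\varepsilon}\qquad(|\alpha|\le2d).\tag{16}$$

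**Step 1: a reverse Hölder inequality.** Let $u$ be Schwartz, with spectrum within $O(\beta)$ of a fixed compact part of the two paraboloids. The Stein–Tomas theorem [St, Ch. IX], in its thickened form, states that
$$\|u\|_{2(d+1)/(d-1)}\lesssim\beta^{1/2}\|u\|_2.$$
The function $t\mapsto\log\|u\|_{1/t}$ is convex. Its difference quotient over $[\frac12-\frac1{d+1},\frac12]$ is at least $\frac{d+1}2\log(1/\beta)-C$. The same therefore holds over $[1/q_0,1/q]$, which gives
$$\|u\|_{q_0}\lesssim\beta^{(d+1)\vartheta/2}\|u\|_q.\tag{17}$$
This is the extrapolation familiar from Rudin's theory of $\Lambda(p)$ sets.

**Step 2: a multiplier bound on a subspace.** We claim that every Schwartz $u$ with spectrum in $\Gamma$ satisfies
$$\|m_\beta(D)u\|_q\lesssim\beta^{-a}\|u\|_q.\tag{18}$$

For $j\in\mathbb Z^d$ put $z_j=\beta x-j$ and $u_j=\psi(z_j)u$, and write $\langle z\rangle=(1+|z|^2)^{1/2}$. Poisson summation gives $u=\sum_ju_j$. Each $z_j^\alpha u_j$ has spectrum within $\beta$ of $\Gamma$. Hölder's inequality, first in $j$ and then in $x$, gives
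$$\|m_\beta(D)u\|_q^q\lesssim\sum_j\|\langle z_j\rangle^dm_\beta(D)u_j\|_q^q\lesssim\beta^{-d\vartheta q}\sum_j\|\langle z_j\rangle^{2d}m_\beta(D)u_j\|_{q_0}^q.$$

The weight $\langle z_j\rangle^{2d}$ is a polynomial. By Leibniz's rule on the Fourier side, followed by (16) and (17),
$$\|\langle z_j\rangle^{2d}m_\beta(D)u_j\|_{q_0}\lesssim\beta^{-\varepsilon}\sum_{|\alpha|\le2d}\|z_j^\alpha u_j\|_{q_0}\lesssim\beta^{(d+1)\vartheta/2-\varepsilon}\sum_{|\alpha|\le2d}\|z_j^\alpha u_j\|_q.$$
Also $\sum_j\|z_j^\alpha u_j\|_q^q\lesssim\|u\|_q^q$. The total loss is $\beta^{-(d-1)\vartheta/2-\varepsilon}$, so (15) gives (18).

**Step 3: choice of $c_1$.** Consider the functional $u\mapsto(m_\beta(D)u*g)(0)$ on the subspace of $L_q$ in Step 2. By (18) and the Hahn–Banach theorem, it equals $(u*c)(0)$ for some $c\in L_p$ with
$$\|c\|_p\lesssim\beta^{-a}\|g\|_p.$$
This is the only nonlinear step. It gives $\hat c=m_\beta\hat g$, as distributions, on the interior of $\Gamma$.

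Put $c_1=\beta^{-2}\zeta_0(D)c$ and $g'=g-P_{1,\beta}(D)c_1$. Then $c_1$ has the required bound, and $\|g'\|_p\lesssim\beta^{-3}\|g\|_p$. The Fourier transform of $g'$ is supported in $K$. It vanishes on the part of a neighbourhood of $K$ where $|y|<4H\beta$. Thus $g'$ has spectrum in $K\cap\{|y|\ge4H\beta\}$.

**Step 4: choice of $c_2$.** On $\operatorname{supp}\zeta\cap\{|y|\ge2H\beta\}$ we have $|P_{2,\beta}|\gtrsim\beta^2$. Multiply $1/P_{2,\beta}$ by smooth cutoffs in $\xi$ and in $y/\beta$. This gives a symbol $\tilde m$, supported in $\operatorname{supp}\zeta$ and equal to $1/P_{2,\beta}$ near the spectrum of $g'$, with $\|\tilde m\|_{C^d}\lesssim\beta^{-2d-2}$. Take $c_2=\tilde m(D)g'$. ∎

### 5.6. Proof of Theorem 1

Part (b) is Proposition 7 after dilation.

For (a), let $f\in\mathcal B_h$ with $h$ small, and put $g=\gamma(D)f$. Decompose $g=\sum_\lambda g_\lambda$ over $\lambda=2^{-i}\sqrt{2h}$, $i\ge0$, where
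$$\hat g_\lambda=\big(\chi\circ\delta_\lambda^{-1}-\chi\circ\delta_{\lambda/2}^{-1}\big)\hat g.$$
The sum converges in $L_p$ by the Hausdorff–Young inequality, and $\|g_\lambda\|_p\lesssim\|f\|_p$. The spectrum of $g_\lambda$ lies in $\delta_\lambda K_0$ for a fixed compact set $K_0\not\ni0$.

Rescaling Lemma 8 gives $c_1,c_2$ with spectra in $\delta_\lambda K$ such that $P_1(D)c_1+P_2(D)c_2=g_\lambda$ and
$$\|c_1\|_p\lesssim\lambda^{-2N-a(N-4)}\|f\|_p,\qquad\|c_2\|_p\lesssim\lambda^{-(2d+5)N}\|f\|_p.$$
Use their values on $\mathbb Z^d$ as coefficients in (11). The resulting $s_\lambda\in S$ satisfies
$$s_\lambda-[g_\lambda,0,0]=\Big[\sum_{i=1}^2(A_i-P_i)(D)c_i,\ Z_1(D)c_1,\ Z_2(D)c_2\Big].$$
By (12), the norm of this difference is at most
$$C\big(\lambda^{n_1}\|c_1\|_p+\lambda^{n_2}\|c_2\|_p\big)\lesssim(\lambda^\kappa+\lambda^N)\|f\|_p,$$
where $\kappa=n_0-a(N-4)$. Our choice of $n_0$ gives
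$$(b-a)(N-4)-2\le\kappa\le N.$$

Since $a<b$, we can choose $N$ so large that $\kappa>2k$. Take $r\ge k+2$. Summing over $\lambda$ and using (10), we obtain
$$E_p(h)\lesssim h^r+h^{\kappa/2}.$$
Lemma 4(b) now gives (a). ∎
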